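# The tail boundary of branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the tail σ-algebra of a strongly supercritical branching random walk, viewed as a Markov chain on populations. On every bounded-degree graph it is generated by the limits of the square-integrable additive martingales. For simple random walk on $\mathbb Z^d$ this holds as soon as the mean offspring number $m$ exceeds $2d$. For all but countably many such $m$, and for all of them when $d=1$, the tail is generated by one random analytic function, the limit of the Biggins martingale. We also determine the tail and Poisson boundaries of aperiodic supercritical multitype Galton–Watson processes. An example shows that, on general groups, some assumption on the strength of the branching is necessary.

## 1. Introduction

Let $(X_t)$ be a Markov chain on a countable set $S$, with transition matrix $P$. Let $\mu$ be an offspring distribution with mean $m>1$, variance $\sigma^2$ and finite third moment. Start the branching random walk from one particle at $o$, and let $B_n(x)$ be the number of particles at $x$ at time $n$. Its behaviour at infinity is described by the tail σ-algebra
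$$\mathcal T=\bigcap_n\sigma(B_n,B_{n+1},\dots).$$
The shift-invariant events in $\mathcal T$ form the Poisson boundary. All relations between σ-algebras below are modulo null sets.

### Previous results

When $S$ is one point, $\mathcal T$ is generated by $\lim m^{-n}|B_n|$ (Lootgieter [Lo]; see also [Ov]).

Candellero–Hutchcroft [CH] and Kaimanovich–Woess [KW] proved that $m^{-n}B_n$ converges to a random boundary measure $\mathbf W$. Candellero and Hutchcroft considered whether $\mathbf W$ generates $\mathcal T$, and showed that it does not, already for $\mu=\delta_{16}$ on $\mathbb Z^3$. Kaimanovich and Woess suggest that the tail and Poisson boundaries can be described when $S$ is finite. For infinite $S$ they write that the problem "appears to be horizon-less", pointing to the abundance of martingales already on $\mathbb Z$.

Those martingales were studied by Biggins [Bi]. For finite $S$, Mossel and Peres [MP] found the threshold at which the population counts remember the initial state. Recent work treats the dimension of the limit measure [Ge] and the entropy of the empirical distributions [BKKS]. I know of no previous identification of $\mathcal T$ for a supercritical branching random walk on an infinite Cayley graph.

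### New results

Write $\Gamma A$ for the set of sites reachable in one step from $A$. Let $j\ge0$ and let $A\subset S$ be finite. A *finite-energy function on the cone of $(j,A)$* is a sequence $g_n:\Gamma^{n-j}A\to\mathbb R$, $n\ge j$, such that
$$g_n=Pg_{n+1},\qquad \sum_{x\in A}\sum_{t\ge0}m^{-t}\,\mathbf E_x\,g_{j+t}(X_t)^2<\infty .$$
Extend each $g_n$ by zero. Put $W^g=\lim m^{-n}\langle g_n,B_n\rangle$ when the limit exists, and $W^g=0$ otherwise.

On $\{\operatorname{supp}B_j\subset A\}$ this is a martingale limit, and finite energy means $L^2$-boundedness given $B_j$. Indeed, for $j=0$, $B_0=\delta_x$ and $u_i=\mathbf E_xg_i(X_i)^2$, summing the variances of the increments gives
$$\mathbb E\big(m^{-n}\langle g_n,B_n\rangle\big)^2=m^{-n}u_n+\Big(1-\frac1m+\frac{\sigma^2}{m^2}\Big)\sum_{i<n}m^{-i}u_i.\tag{1}$$

Let $\mathcal L\subset\mathcal T$ be the σ-algebra generated by all the $W^g$. The measure $\mathbf W$ involves only bounded harmonic $g$.

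**Theorem 1 (graphs and groups).** Let $P$ be simple random walk on a connected graph of bounded degree, or a symmetric finitely supported random walk on a group. Let $p_0$ be its smallest positive transition probability. There is $k_0=k_0(p_0)$ such that $\mathcal T=\mathcal L$ whenever $\mu([0,k_0))\le1/k_0$.

This covers deterministic, Poisson and geometric offspring laws with large mean.

Next let $p$ be a step distribution on $\mathbb Z^d$ with finite support $J$, and take $o=0$. For $z\in(\mathbb C^*)^d$ put
$$\varphi(z)=m\sum_a p(a)z^a,\qquad \Lambda=\{z:|\varphi(z)|^2>\varphi(|z_1|^2,\dots,|z_d|^2)\}.$$
The Biggins martingale $\varphi(z)^{-n}\sum_xB_n(x)z^x$ converges almost surely, locally uniformly on $\Lambda$, to a random analytic function $W$ [Bi].

**Theorem 2 (lattices).** Suppose that $m\,p(a)>1$ for every extreme point $a$ of $\operatorname{conv}J$. For simple random walk this says $m>2d$.

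1. $\mathcal T=\mathcal L$.
2. $\mathcal T=\sigma(W)$ for every such $m$ outside a countable set depending only on $p$. For simple random walk on $\mathbb Z$, $\mathcal T=\sigma(W)$ for every $m>2$.
3. Suppose $m$ is not exceptional in (2), and the differences of points of $\operatorname{supp}\mu$ generate $\mathbb Z$. Then the invariant events are the events $\{W\in E\}$ with $E$ Borel and invariant under multiplication by $\varphi$. Thus the Poisson boundary is $W$ modulo powers of $\varphi$.

Part (1) includes the example of [CH]. Their tail event $\{B_n(n,0,0)>0\text{ infinitely often}\}$ is $\{W^g>0\}$ for $g_n=6^n\mathbf 1_{(n,0,0)}$.

For finite $S$, supercriticality suffices and the reproduction law can be general.

**Theorem 3 (finitely many types).** Consider a Galton–Watson process with finite type set $S$ and finite third moments. Suppose its mean matrix $M$, defined by $\mathbb E[B_1\mid B_0]=MB_0$, is primitive with Perron root $\rho>1$. Suppose that the differences between possible broods of one parent type, taken over all types, generate $\mathbb Z^S$. Let $\Pi$ be the spectral projection of $M$ for the eigenvalues of modulus strictly greater than $\sqrt\rho$. Then $\mathcal T$ is generated by
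$$W_\Pi=\lim M^{-n}\Pi B_n,$$
and the Poisson boundary is $W_\Pi$ modulo powers of $M$.

**Proposition 4.** There is a symmetric finitely supported walk on a virtually free group, with a deterministic offspring law, for which $\mathcal T\ne\mathcal L$.

So the hypothesis on $\mu$ in Theorem 1 cannot be dropped. I do not know whether Theorem 2 holds for all $m>1$, or whether exceptional values occur in its second part.

**Method.** The population chain is not a random walk on a group, and the number of its coordinates grows with time. We ask how well $B_j$ can be guessed from $B_N$ for $N\gg j$. We replace the generations by Gaussian ones, one at a time and starting with the last, combining Lindeberg's method with Le Cam's comparison of experiments. The cost of replacing generation $n$ depends on the number of sites at time $n$ but **not on $N$**, and these costs are summable. The resulting Gaussian experiment has a linear sufficient statistic, which converges to a vector of additive martingale limits.

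## 2. A general criterion

We allow a particle at $x$ to be replaced by an independent copy of a random population $\zeta_x$. Let $\Gamma x=\operatorname{supp}\mathbb E\zeta_x$, and assume $1\le|\Gamma x|\le\Delta$. Assume that, up to relabelling $\Gamma x$, only finitely many laws $\zeta_x$ occur, all with finite third moment. The initial population may be random, but it is nonzero, lies in a fixed finite set and has finite second moment. Constants $c,C$ and those in $O(\cdot)$ may depend on these data.

Put $\mathcal F_n=\sigma(B_0,\dots,B_n)$ and
$$Mb=\sum_xb(x)\mathbb E\zeta_x,\qquad \Sigma(b)=\sum_xb(x)\operatorname{Cov}\zeta_x .$$
Let $\xi_0=B_0$ and $\xi_{n+1}=B_{n+1}-MB_n$. Then
$$\mathbb E[\xi_{n+1}(x)^2\mid\mathcal F_n]\le C\,(MB_n)(x).\tag{2}$$
Let $S_n=\operatorname{supp}\mathbb EB_n$ and $D_n=(n+2)\max_{i\le n}|S_i|$. Note that $D_n\le D_{n+1}\le2\Delta D_n$.

Call $h=(h_n)_{n\ge j}$ *admissible on the cone of $(j,A)$* if $h_n=M^{\mathsf T}h_{n+1}$ on $\Gamma^{n-j}A$, and $\langle h_n,B_n\rangle$ is $L^2$-bounded when started from $B_j=\delta_x$, for each $x\in A$. For branching random walk, (1) shows that this means $h_n=m^{-n}g_n$ with $g$ of finite energy.

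We need an aperiodicity condition that allows deterministic offspring numbers. Fix an integer $s\ge0$ such that all possible brood sizes are congruent modulo $s$, and so are all possible values of $|B_0|$. The choice $s=1$ is always allowed, and congruence modulo $0$ means equality. Then $|B_n|$ is deterministic modulo $s$.

Let $L_x$ be the group generated by the differences of possible values of $\zeta_x$. For finite $A$ put
$$L(A)=\Big\{v\in\mathbb Z^A:\sum_xv(x)\in s\mathbb Z\Big\},\qquad V(A)=\operatorname{span}_{\mathbb R}L(A).$$
So $V(A)=\mathbb R^A$ if $s\ge1$, and $V(A)$ is the zero-sum subspace if $s=0$. In both cases $MV(A)\subset V(\Gamma A)$.

Fix a constant $C_0$. Call $A$ *mixing* if, for every $A'=\Gamma^tA$ with $t\ge0$, every $v\in L(\Gamma A')$ can be written as
$$v=\sum_{x\in A'}v_x,\qquad v_x\in L_x,\qquad \sum_x|v_x|_1\le C_0|A'|\,|v|_1.\tag{3}$$
By scaling and compactness, (3) then holds for the real spans too. In particular, $\Sigma(b)$ has range $V(\Gamma A)$ whenever $b\ge0$ has mixing support $A$.

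**Theorem 5.** Put $\kappa=8(\Delta+2)$. Let $\mathcal A$ be a family of mixing sets containing $\varnothing$. Let $\mathcal G\subset\sigma(B_0,B_1,\dots)$ be a σ-algebra, and let $e_n(x)\ge1$ be deterministic numbers. Assume the following.

* **(a)** For $x\in S_n$ there is a $\mathcal G$-measurable $\hat B_n(x)$ with $\|\hat B_n(x)-B_n(x)\|_2\le e_n(x)$, such that $\mathbb E[\hat B_n(x)\mid\mathcal F_N]$ is a linear function of $B_N$ for every $N\ge n$.
* **(b)** Almost surely, for all large $n$,
$$\operatorname{supp}B_n\in\mathcal A\quad\text{and}\quad B_n(x)\ge D_n^{2\kappa}e_n(x)\ \text{ for all }x\in\operatorname{supp}B_n.\tag{4}$$
* **(c)** If $A\in\mathcal A$ and $h$ is admissible on the cone of $(j,A)$, then $\lim\langle h_n,B_n\rangle$ agrees almost surely on $\{\operatorname{supp}B_j=A\}$ with a $\mathcal G$-measurable variable.

Then $\mathcal T\subset\mathcal G$.

## 3. Proof of Theorem 5

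### Two lemmas

We use a standard Gaussian estimate. If $(1-\delta)K\le K'\le(1+\delta)K$, with $\delta\le1/2$ and $\operatorname{rank}K\le k$, then
$$d_{TV}\big(\mathcal N(0,K),\mathcal N(0,K')\big)=O(k\delta).\tag{5}$$
The next lemma replaces the rank by the dimension of the unknown mean. It is the reason our errors will not depend on $N$.

**Lemma 6.** Suppose $(1-\delta)K\le K'\le(1+\delta)K$ with $\delta\le1/2$, in any finite dimension. Let $H$ be a subspace of dimension at most $k$. There is a Markov kernel, depending only on $H,K,K',\delta$, that sends $\mathcal N(v,K)$ to within $O(k\delta)$ of $\mathcal N(v,K')$ in total variation, for every $v\in H$.

*Proof.* Write the observation as $v+\omega$. It determines $\omega$ modulo $H$, and hence $\omega_1=\mathbb E[\omega\mid\omega\bmod H]$. The remainder $\omega_2=\omega-\omega_1$ lies in $H$ and is independent of $\omega_1$.

Replace the observation by $v+\sqrt{1-\delta}\,\omega_1+\omega_2$. By (5) applied to $\omega_2$, its law is within $O(k\delta)$ of $\mathcal N(v,(1-\delta)K)$. Now add independent Gaussian noise with covariance $K'-(1-\delta)K$. ∎

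**Lemma 7.** Put $\alpha=1/(\Delta+2)$. Let $b$ be a population with mixing support $A$, with $b\ge k\ge1$ on $A$, and let $B'$ be the next generation. Let $U=\sum_{x\in A}U_x$, where the $U_x$ are independent and uniform on fixed fundamental parallelepipeds of the $L_x$. Then $U\in V(\Gamma A)$, $|U|_1=O(|A|)$, and:

1. $d_{TV}\big(B'+U,\mathcal N(Mb,\Sigma(b))\big)\le C|A|k^{-\alpha}$.
2. $d_{TV}(B'+v,B')\le C|A||v|_1k^{-\alpha}$ for $v\in L(\Gamma A)$.
3. $d_{TV}\big(\mathcal N(v,\Sigma(b)),\mathcal N(0,\Sigma(b))\big)\le C|A||v|_1k^{-1/2}$ for $v\in V(\Gamma A)$. Here $b$ and $k>0$ may be real.

*Proof.* Consider a sum of $k$ independent copies of $\zeta_x$, in affine coordinates in which $L_x=\mathbb Z^r$, where $r\le\Delta$. The case $r=0$ is trivial. Otherwise the lattice local limit theorem with third moments [BR, Theorem 22.1] says that its point probabilities differ from the matching Gaussian density by $O(k^{-(r+1)/2})$, uniformly. The gradient of that density satisfies the same bound.

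Integrate over the ball of radius $k^{1/2+1/(2r+4)}$ about the mean, and use Chebyshev's inequality outside it. This shows that the sum plus $U_x$ is within $O(k^{-1/(r+2)})$ of the Gaussian in total variation. Summing over $x$ gives (1).

Shifting this Gaussian by $v_x\in\operatorname{span}L_x$ costs $O(|v_x|_1k^{-1/2})$. Hence shifting the lattice sum by $v_x\in L_x$ costs $O(|v_x|_1k^{-\alpha})$. The decomposition (3) now gives the other two claims. ∎

### The interpolating observations

Fix $F\in\mathcal T$. By the Markov property and martingale convergence, there are $\{0,1\}$-valued functions $\chi_n$ with $\chi_n(B_n)\to\mathbf 1_F$ almost surely.

Fix $j$ and put $\chi=\chi_j(B_j)$. For $j\le n\le\infty$, let $G_n$ be the event that (4) holds at all times from $j$ to $n$. We write $\varepsilon_j$ for any quantity, independent of $N$, that tends to zero as $j\to\infty$. By (b), $\mathbb P(G_\infty)\ge1-\varepsilon_j$.

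Put $\delta_n=D_n^{-\kappa}$. Call an error *negligible* if it is $O(D_n^2\delta_n^\alpha)$, uniformly in $j$ and $N$. Negligible errors are $O((n+2)^{-6})$, so their sum over $n\ge j$ is $\varepsilon_j$.

Let $\eta_n(x)$ be uniform on the integers of absolute value at most $e_n(x)/\delta_n$. These variables are independent of each other and of the process. Define the blurred population
$$Y_n(x)=\big(B_n(x)+\eta_n(x)\big)_+\mathbf 1\{B_n(x)>0\}.$$
On $G_n$ we have $|Y_n-B_n|\le\delta_nB_n$.

The blurred population can be simulated from an estimate of $B_n$. Suppose $\tilde B$ and the process are jointly independent of $\eta_n$, and
$$\mathbb E\big[\mathbf 1_{G_n}(\tilde B(x)-B_n(x))^2\big]\le2e_n(x)^2\qquad(x\in S_n).$$
Put
$$\tilde Y_n(x)=\big(\lfloor\tilde B(x)\rfloor+\eta_n(x)\big)_+\mathbf 1\{\tilde B(x)\ge e_n(x)/(2\delta_n^2)\}.$$

> **(★)** On $G_n$, replacing $Y_n$ by $\tilde Y_n$ has negligible total variation cost, jointly with all variables that do not involve $\eta_n$.

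Indeed, on $G_n$ the two indicators at $x$ disagree with probability $O(\delta_n^4)$. Shifting $\eta_n(x)$ by $\lfloor\tilde B(x)\rfloor-B_n(x)$ has expected cost $O(\delta_n)$. Sum over the at most $D_n$ sites.

Now fix $N>j$, and let $K_{n,N}(b)=\operatorname{Cov}(B_N\mid B_n=b)$. This is additive in $b$, so it extends linearly and monotonically to real $b\ge0$. We have $K_{N,N}=0$ and
$$K_{n,N}(b)=M^{N-n-1}\Sigma(b)(M^{N-n-1})^{\mathsf T}+K_{n+1,N}(Mb).\tag{6}$$
Given the process and the $\eta$'s, sample
$$Z_n\sim\mathcal N\big(M^{N-n}B_n,\ K_{n,N}(Y_n)\big),\qquad Z_n'\sim\mathcal N\big(M^{N-n-1}B_{n+1},\ K_{n+1,N}(MY_n)\big).$$
Define
$$r_n=\sup_\psi\ \mathbb P\big(G_n,\ \psi(Y_n,Z_n)=\chi\big),$$
where the supremum is over randomized rules. Since $Z_N=B_N$, we have $r_N\ge1-\varepsilon_j$ for all large $N$.

### Replacing one generation

We show that $r_n\ge r_{n+1}$ up to a negligible error, for $j\le n<N$.

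**Step 1: from $(Y_n,Y_{n+1},Z_n')$ simulate $(Y_{n+1},Z_{n+1})$.**
On $G_n$, the nonzero entries of $MB_n$ are at least $c\delta_n^{-2}$. By (2) and Chebyshev's inequality, $|\xi_{n+1}|\le\delta_n^{1/2}MB_n$ on $G_n$, outside an event of probability $O(D_n\delta_n)$. So on $G_{n+1}$, outside that event,
$$(1-2\delta_n^{1/2})MY_n\le Y_{n+1}\le(1+2\delta_n^{1/2})MY_n.\tag{7}$$
The covariance matrices of $Z_n'$ and $Z_{n+1}$ then satisfy the same inequalities, and both are determined by $(Y_n,Y_{n+1})$. The common mean lies in the fixed subspace $M^{N-n-1}\mathbb R^{S_{n+1}}$, of dimension $O(D_n)$. Lemma 6 performs the simulation at cost $O(D_n\delta_n^{1/2})$.

**Step 2: from $(Y_n,Z_n')$ simulate $(Y_n,Y_{n+1},Z_n')$.**
By (a), we can write $\mathbb E[\hat B_{n+1}(x)\mid\mathcal F_N]=\langle f_x,B_N\rangle$. This is within $e_{n+1}(x)$ of $B_{n+1}(x)$ in $L^2$. Conditioning on $B_{n+1}$ gives
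$$\mathbb E\big(\langle f_x,M^{N-n-1}B_{n+1}\rangle-B_{n+1}(x)\big)^2+f_x^{\mathsf T}K_{n+1,N}(\mathbb EB_{n+1})f_x\le e_{n+1}(x)^2.$$
On $G_n$ we have $MY_n\le2MB_n$. Therefore
$$\mathbb E\big[\mathbf 1_{G_n}(\langle f_x,Z_n'\rangle-B_{n+1}(x))^2\big]\le2e_{n+1}(x)^2.$$
Apply (★) at time $n+1$ with $\tilde B(x)=\langle f_x,Z_n'\rangle$.

Since $G_{n+1}\subset G_n$, Steps 1 and 2 give a rule based on $(Y_n,Z_n')$ that succeeds on $G_n$ with probability at least $r_{n+1}$, up to a negligible error.

**Step 3: from $(Y_n,Z_n)$ simulate $(Y_n,Z_n')$.**
Condition on $\mathcal F_n$ and on $\eta_j,\dots,\eta_n$, and suppose $G_n$ holds. Put $A=\operatorname{supp}B_n=\operatorname{supp}Y_n$. If $A$ is empty there is nothing to do. Otherwise, Lemma 7(1) and (5) show that
$$d_{TV}\big(B_{n+1}+U,\ \mathcal N(MB_n,\Sigma(Y_n))\big)\ \text{ is negligible.}\tag{8}$$

Suppose first that $n+1<N$. By (6) and (8), the law of $Z_n'+M^{N-n-1}U$ is negligibly far from that of $Z_n$. By (6) again, the noise in $Z_n'$ has an independent summand $M^{N-n-2}\mathcal N(0,\Sigma(MY_n))$. Lemma 7(3), with $b=MY_n$ and $v=MU$, shows that removing the shift $M^{N-n-1}U$ costs $O(D_n^2\delta_n)$. So the conditional laws of $Z_n'$ and $Z_n$ are negligibly far apart.

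Suppose now that $n+1=N$. Then $Z_n'=B_N$, which lies in a known coset of $L(\Gamma A)$. Round points of the affine span of this coset to the coset, by a map that commutes with $L(\Gamma A)$-translations and moves points by $O(D_n)$ in $\ell^1$. For example, round down all coordinates but one, and adjust the last.

This map sends $B_N+U$ to $B_N+v$, where $v\in L(\Gamma A)$ depends only on $U$ and $|v|_1=O(D_n)$. By (8) and Lemma 7(2), rounding $Z_n$ simulates $B_N$ at negligible cost.

Summing the errors over $n$, we obtain
$$r_j\ge1-\varepsilon_j\quad\text{for all large }N.\tag{9}$$

### The sufficient statistic

Fix a value $y$ that $Y_j$ can take on $G_j$, and let $A\in\mathcal A$ be its support. If $A$ is empty, take all the statistics below to be zero.

Let $b_*=0$ if $s\ge1$. If $s=0$, let $b_*$ be the constant vector on $A$ whose total is the deterministic number $|B_j|$. Every possible value $b$ of $B_j$ with support $A$ then satisfies $b-b_*\in V(A)$.

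Let $\pi$ be the orthogonal projection of $\mathbb R^A$ onto $V(A)$, and put $T_N=M^{N-j}\pi$ and $K_N=K_{j,N}(y)$. Since $MV(A)\subset\operatorname{range}\Sigma(y)$, (6) gives $\operatorname{range}T_N\subset\operatorname{range}K_N$. Writing $K_N^+$ for the pseudoinverse, define
$$Q_N=T_N^{\mathsf T}K_N^+T_N,\qquad \ell_N(z)=T_N^{\mathsf T}K_N^+\big(z-M^{N-j}b_*\big).$$
Given $Y_j=y$ and $B_j=b$, the vector $Z_j-M^{N-j}b_*$ has law $\mathcal N(T_N(b-b_*),K_N)$. The Gaussian likelihood ratio shows that $\ell_N(Z_j)$ is sufficient for $b$. Its law is $\mathcal N(Q_N(b-b_*),Q_N)$.

We now apply $\ell_N$ to the true process. Started from $y$ at time $j$, and for $N'\ge N$,
$$\operatorname{Cov}\big(\ell_N(B_N),\ell_{N'}(B_{N'})\big)=T_N^{\mathsf T}K_N^+K_N(M^{N'-N})^{\mathsf T}K_{N'}^+T_{N'}=Q_{N'}.$$
So $\ell_N(B_N)-\ell_{N'}(B_{N'})$ has covariance $Q_N-Q_{N'}$. In particular, $Q_N$ decreases to a limit $Q$.

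Started from $b$ instead, this difference has covariance at most $\max_A(b/y)\,(Q_N-Q_{N'})$, because covariances add over initial particles. Its mean is $(Q_N-Q_{N'})(b-b_*)$. Hence, given $B_j=b$,
$$\ell_N(B_N)\to R^y\quad\text{in }L^2\tag{10}$$
for some random vector $R^y$.

Each coordinate of $\ell_N(B_N)$ has the form $\langle f^N,B_N\rangle$. (When $s=0$, write the constant term as a multiple of $|B_N|$.) For fixed $n>j$, the conditional expectations $\langle(M^{\mathsf T})^{N-n}f^N,B_n\rangle$ converge in $L^2$.

Given $B_j=b$, the second moment matrix of $B_n$ is nondegenerate on $\Gamma^{n-j}A$. This is because the range of its covariance contains $V(\Gamma^{n-j}A)$ and its mean has nonzero total. Therefore $(M^{\mathsf T})^{N-n}f^N$ converges there to a function $h_n$, which does not depend on $b$. Put $h_j=M^{\mathsf T}h_{j+1}$.

The martingale $\langle h_n,B_n\rangle$ converges in $L^2$ to the corresponding coordinate of $R^y$. Variances add over initial particles, so $h$ is admissible. By (c), **we may take every $R^y$ to be $\mathcal G$-measurable.** There are only countably many $y$. For populations $y$ not considered above, set $R^y=0$.

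### Conclusion of the proof

From now on, $\ell_N$, $Q_N$, $Q$ and $b_*$ are built from $y=Y_j$. On $G_j$, let $Z^*$ have conditional law $\mathcal N(Q(B_j-b_*),Q)$.

The statistic $\ell_N(Z_j)$ can be generated from an observation with law $\mathcal N(Q_N^{1/2}(B_j-b_*),I)$. As $N\to\infty$, this law converges in total variation to $\mathcal N(Q^{1/2}(B_j-b_*),I)$, which can be generated from $Z^*$. By (9) and sufficiency, there is therefore a $[0,1]$-valued function $\psi$, independent of $N$, with
$$\mathbb E\big[\mathbf 1_{G_j}|\psi(Y_j,Z^*)-\chi|\big]\le\varepsilon_j.$$
By approximation in $L^1$, we may take $\psi$ continuous in its second argument.

Put $t_n=\mathbb E[\mathbf 1_{G_n}|\psi(Y_j,\ell_N(Z_n))-\chi|]$. By weak convergence, $t_j\le\varepsilon_j$ for large $N$.

For $j\le n\le N-2$, we have $t_{n+1}\le t_n$ up to a negligible error. Indeed, $\ell_N(Z_{n+1})$ and $\ell_N(Z_n')$ are conditionally Gaussian with the same mean, in dimension at most $D_j\le D_n$. So (5) and (7) let us replace the first by the second. Step 3 then replaces $Z_n'$ by $Z_n$. It follows that $t_{N-1}\le\varepsilon_j$ for large $N$.

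Condition on $(B_j,Y_j)$. By (10), $\ell_N(MB_{N-1})=\mathbb E[\ell_N(B_N)\mid\mathcal F_{N-1}]$ also converges to $R^{Y_j}$ in $L^2$. So the expected conditional covariance of $\ell_N(B_N)$ given $\mathcal F_{N-1}$ tends to zero. On $G_{N-1}$, the Gaussian noise in $\ell_N(Z_{N-1})$ has at most twice this conditional covariance. Thus $\ell_N(Z_{N-1})\to R^{Y_j}$ in probability on $G_\infty$. We conclude that
$$\mathbb E\,|\psi(Y_j,R^{Y_j})-\mathbf 1_F|\le\varepsilon_j .$$

Finally apply (★) with $\tilde B=\hat B_j$, and average over $\eta_j$. This gives a $\mathcal G$-measurable variable within $\varepsilon_j$ of $\mathbf 1_F$ in $L^1$. Letting $j\to\infty$ proves Theorem 5. ∎

## 4. Prediction, and finitely many types

The next lemma supplies hypothesis (a).

**Lemma 8.** Suppose $M$ is a bounded normal operator on $\ell^2(S,w)$ for a weight $w>0$, and $\langle w,\mathbb EB_n\rangle\le C\lambda^n$. Let $r>\sqrt\lambda$, and let $\Pi$ be the spectral projection for $\{|z|>r\}$. Then $W_\Pi=\lim M^{-N}\Pi B_N$ exists in $L^2$. The variable $\hat B_n(x)=\operatorname{Re}(M^nW_\Pi)(x)$ is the limit of an $L^2$-bounded additive martingale, and
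$$\|\hat B_n(x)-B_n(x)\|_2\le Cr^nw(x)^{-1/2}.$$
For finite $S$, normality is unnecessary if no eigenvalue has modulus $r$.

*Proof.* By (2), $\mathbb E\|\xi_i\|_w^2\le C\lambda^i$. Also $\|M^{-k}\Pi\|\le Cr^{-k}$ and $\|M^k(1-\Pi)\|\le Cr^k$. So $W_\Pi=\sum_iM^{-i}\Pi\xi_i$ converges, and
$$B_n-M^nW_\Pi=\sum_{i\le n}M^{n-i}(1-\Pi)\xi_i-\sum_{i>n}M^{n-i}\Pi\xi_i .$$
The norm of the right side is at most $C\sum_ir^{n-i}\lambda^{i/2}\le Cr^n$. ∎

**Proof of Theorem 3.** Take $s=1$, $\mathcal A=\{\varnothing,S\}$ and $\mathcal G=\sigma(W_\Pi)$. By hypothesis, $S$ is mixing for a suitable $C_0$. Choose $r\in(\sqrt\rho,\rho)$ such that no eigenvalue has modulus in $(\sqrt\rho,r]$. Lemma 8 gives (a) with $e_n=Cr^n$.

By the Kesten–Stigum theorem [KS], $\rho^{-n}B_n$ converges on survival to a vector with positive entries. This gives (b).

Let $h$ be admissible on the cone of $(j,S)$. Since $\Sigma(M^n\delta_x)\ge c\rho^nI$ for large $n$, we have $\sum_n\rho^n|h_n|^2<\infty$. The relation $h_n=M^{\mathsf T}h_{n+1}$ rules out a component in the generalized kernel of $M^{\mathsf T}$. A nonzero component for an eigenvalue $\lambda\ne0$ has norm at least $c|\lambda|^{-n}$, which forces $|\lambda|>\sqrt\rho$. Hence $\lim\langle h_n,B_n\rangle=\langle h_j,M^jW_\Pi\rangle$. This is (c), so $\mathcal T=\sigma(W_\Pi)$.

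Now let $F$ be invariant. The argument above also applies to the process shifted in time by an independent uniform element of $\{0,\dots,k\}$. It gives a $\{0,1\}$-valued Borel function $f_k$ with $\mathbf 1_F=f_k(M^iW_\Pi)$ almost surely for every $i\le k$. With $f=\limsup f_k$, we get
$$F=\{f(M^iW_\Pi)=1\text{ for all large }i\}$$
almost surely. This condition on $W_\Pi$ is $M$-invariant. Conversely, every $M$-invariant condition defines an invariant event, because the shift multiplies $W_\Pi$ by $M$. ∎

## 5. Graphs and groups

### Full particles

This subsection applies in the settings of both Theorem 1 and Theorem 2. Take $s$ to be the greatest common divisor of the differences in $\operatorname{supp}\mu$. Then $L_x=L(\Gamma x)$.

Join two sites $x,x'$ when $\Gamma x\cap\Gamma x'\ne\varnothing$. Let $\mathcal A$ be the family of finite sets that are connected for this relation, including $\varnothing$. By reversibility or commutativity, any two points of $\Gamma x$ are joined. Hence $\Gamma$ preserves $\mathcal A$.

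Every $A\in\mathcal A$ is mixing. To get (3), move each unit of $v$ to one site of $\Gamma A$, using at most $|A|$ moves, each within a set $\Gamma x$ with $x\in A$. What remains is a multiple of $s$ at that site.

Call a particle $u$, of generation $|u|$ and position $x_u$, *full* if there is $c>0$ such that, for all large $t$, its descendants $t$ generations later form a population at least $cM^t\delta_{x_u}$. We will prove the following in each setting.

> **(Cover)** Almost surely there is a finite set $\mathcal U$ of full particles such that $\operatorname{supp}B_n=\bigcup_{u\in\mathcal U}\Gamma^{n-|u|}x_u$ for all large $n$.

Each set in this union is connected, and any two of them eventually meet. In the reversible case both contain $o$ at large even times. On $\mathbb Z^d$ both contain $x_u+x_{u'}$ at time $|u|+|u'|$. So (Cover) implies that $\operatorname{supp}B_n\in\mathcal A$ eventually.

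**Lemma 9.** There is $c_0>0$ with the following property. If a population $b$ satisfies
$$\sum_{n\ge1}n^4\sum_{x\in\operatorname{supp}M^nb}\frac1{(M^nb)(x)}\le c_0,\tag{11}$$
then the process started from $b$ satisfies $B_n\ge\frac12M^nb$ for all $n$, with probability at least $1/2$.

*Proof.* By (2), Chebyshev's inequality and a union bound, with probability at least $1/2$ we have $|\xi_i|\le M^ib/(4i^2)$ for all $i\ge1$. Since $M$ is nonnegative, this gives
$$|B_n-M^nb|\le\sum_{i=1}^nM^{n-i}|\xi_i|\le\tfrac12M^nb.\qquad∎$$

So a particle at $x$ is full with positive probability if, for some $t$, it can produce in $t$ generations a population with support $\Gamma^tx$ that satisfies (11).

### Proof of Theorem 1

Put $\Delta=\lfloor1/p_0\rfloor$. We take $k_0$ large in terms of $p_0$, and note that $m\ge k_0-1$.

Some possible brood size is at least $2\Delta^2$. So, for $t$ generations, every particle can send at least $2\Delta$ children to each neighbour. The resulting population $b$ satisfies $M^nb\ge(2\Delta)^t(mp_0)^n$ on a support of size at most $\Delta^{t+n}$. The sum in (11) is then at most $2^{-t}\sum_nn^4(\Delta/(mp_0))^n$, which is below $c_0$ for large $t$. Hence each particle is full with probability at least some $c_1>0$, uniformly in its position.

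Fix a path of length $n$ from $o$, with step probabilities $p_1,\dots,p_n\ge p_0$. Let $f$ be the generating function of $\mu$, and put $f_i(t)=f(1-p_i+p_it)$. The number of generation-$n$ particles whose ancestry follows this path has generating function $f_1\circ\dots\circ f_n$. The probability that there is such a particle, but none of them is full, is at most
$$f_1\circ\dots\circ f_n(1-c_1)-f_1\circ\dots\circ f_n(0).\tag{12}$$

We have
$$f_i(t)\le\bar f(t):=k_0^{-1}+(1-k_0^{-1})(1-p_0+p_0t)^{k_0}.$$
The function $\bar f$ is increasing and convex, with $\bar f(1)=1$ and, for large $k_0$, $\bar f(1/2)<1/2$. So its iterates starting from $1-c_1$ enter $[0,1/2]$ and stay there.

On $[0,1/2]$ we have $f_i'\le\sum_k\mu(k)k(1-p_0/2)^{k-1}$, and this is at most $p_0/2$ for large $k_0$. Thus (12) is $O((p_0/2)^n)$.

There are at most $p_0^{-n}$ paths. So with probability tending to one, every site occupied at time $n$ holds a full particle. This proves (Cover). It also shows that eventually $B_n\ge c(mp_0)^n$ on its support, with a random $c>0$.

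The operator $M$ is self-adjoint for the weight $w=1/\deg$ on a graph, and for $w=1$ on a group. Lemma 8, with $\lambda=m$, gives (a) for $\mathcal G=\mathcal L$ and $e_n=C(2\sqrt m)^n$. Since $D_n\le(n+2)\Delta^n$, condition (b) holds once $mp_0>2\sqrt m\,\Delta^{2\kappa}$, which is true for large $k_0$. Condition (c) holds by the definition of $\mathcal L$. Theorem 5 completes the proof. ∎

## 6. The lattice: proof of Theorem 2

Let $J_0$ be the set of extreme points of $\operatorname{conv}J$. Write $nJ$ for the $n$-fold sumset. For $v\in\operatorname{conv}J$, the standard duality for the Cramér rate function gives
$$\gamma(v):=\inf_{\theta\in\mathbb R^d}\{\log\varphi(e^\theta)-\theta\cdot v\}=\max_q\sum_aq_a\log\frac{mp(a)}{q_a},$$
where $q$ ranges over probability vectors on $J$ with mean $v$.

The function $\gamma$ is concave and upper semicontinuous on a polytope, so it is continuous [Ro, Theorem 10.2]. At $a\in J_0$ it equals $\log(mp(a))>0$. Hence $\gamma\ge\gamma_0$ for some $\gamma_0>0$.

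### Mean populations

Uniformly in $x\in nJ$,
$$m^np^{*n}(x)\ge e^{n\gamma(x/n)-o(n)}.\tag{13}$$
We prove this by the proximity argument from integer programming [CGST].

Let $k\in\mathbb Z_+^J$ be the step counts of an $n$-step path to $x$, and let $q$ be a maximizer for $\gamma(x/n)$. The vector $nq-k$ lies in the intersection of an orthant with $\{v:\sum v_a=0,\ \sum v_aa=0\}$. There are finitely many such cones, and each is generated by finitely many integer vectors $v^i$.

Write $nq-k=\sum\lambda_iv^i$ with $\lambda_i\ge0$, and put $k'=k+\sum\lfloor\lambda_i\rfloor v^i$. Each coordinate of $k'$ lies between those of $k$ and $nq$. So $k'$ is again the vector of step counts of an $n$-step path to $x$, and $|k'-nq|=O(1)$. Stirling's formula, applied to the paths with counts $k'$, gives (13).

### Full particles exist

For each $a\in J$, some positive multiple $ka$ is a sum of $k$ elements of $J_0$. So there is $t_0$ such that $tJ=(t-t_0)J_0+t_0J$ for all $t\ge t_0$.

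The hypothesis implies $m>|J_0|$, so some possible brood size is at least $|J_0|+1$. For $t-t_0$ generations, let every particle have this many children. It sends them along extreme steps, with at least one along each and at least two along one distinguished step. Let the distinguished step cycle through $J_0$.

Every point of $(t-t_0)J_0$ then receives at least $2^{\lfloor(t-t_0)/|J_0|\rfloor}$ particles. To see this, order the steps of a path to that point so that its most frequent step is used at the times when it is distinguished.

For $t_0$ more generations, divide the children at each site as evenly as possible among all the steps in $J$. For large $t$ this gives a population $b\ge c2^{t/|J_0|}$ on $tJ$. By (13), the sum in (11) is at most
$$C2^{-t/|J_0|}\sum_nn^4(t+n)^de^{-\gamma_0n/2},$$
which tends to zero as $t\to\infty$. Hence a particle is full with some probability $c_1>0$.

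### Proof of (Cover)

Let $k(u)\in\mathbb Z_+^J$ count the steps in the ancestry of a particle $u$. Fix $k\in\mathbb Z_+^J$ and $I\subset J$. Consider the event that some particle $u$ with $k(u)\in k+\mathbb Z_+^I$ is full.

Given the genealogy and positions up to time $n$, this event has probability at least $c_1$ whenever generation $n$ contains a particle with counts in $k+\mathbb Z_+^I$. By Lévy's zero–one law, it occurs almost surely if infinitely many particles have such counts. This holds simultaneously for the countably many pairs $(k,I)$.

Take any infinite line of descent $(u_n)$, and let $I$ be the set of steps it uses infinitely often. For some $k$ we have $k(u_n)\in k+\mathbb Z_+^I$ eventually. So there is a full particle $u$ with counts in this set. All coordinates of $k(u_n)$ in $I$ tend to infinity, and hence $k(u_n)\ge k(u)$ eventually.

The particles whose counts dominate those of no full particle therefore form a subtree with no infinite ray. By König's lemma this subtree is finite. So in some generation every particle dominates a full particle. Choose one for each, and let $\mathcal U$ be the resulting finite set. Since $k(u')\ge k(u)$ implies $x_{u'}\in x_u+(|u'|-|u|)J$, (Cover) follows.

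### Proof of part (1)

Fix $\varepsilon>0$. By continuity and compactness, there is a finite set $\Theta\subset\mathbb R^d$ with
$$\min_{\theta\in\Theta}\{\log\varphi(e^\theta)-\theta\cdot v\}\le\gamma(v)+\varepsilon\qquad(v\in\operatorname{conv}J).$$

For $\theta\in\Theta$, take $w(x)=e^{\theta\cdot x}$. The map $b\mapsto\sum b(x)z^x$ identifies $\ell^2(w)$ with $L^2$ of the torus $\{|z_i|=e^{\theta_i/2}\}$, and it turns $M$ into multiplication by $\varphi$. So Lemma 8 applies with $\lambda=\varphi(e^\theta)$ and $r^2=e^\varepsilon\lambda$. The part of the torus where $|\varphi|>r$ lies in $\Lambda$, and the transform of $W_\Pi$ is $W\mathbf 1\{|\varphi|>r\}$.

For each $(n,x)$, use the $\theta\in\Theta$ that minimizes $n\log\varphi(e^\theta)-\theta\cdot x$. This gives predictors $\hat B_n(x)$ that are linear functionals of $W$, and the functionals do not depend on the initial population. We may take their error bounds to satisfy
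$$e_n(x)^2\le Ce^{n(\gamma(v)+2\varepsilon)}\qquad\text{whenever }x=nv+O(1),\ v\in\operatorname{conv}J.\tag{14}$$
Thus (a) holds for both $\mathcal G=\mathcal L$ and $\mathcal G=\sigma(W)$.

By (Cover) and (13), for large $n$ every occupied site $x$ has $B_n(x)\ge e^{n\gamma(v)-o(n)}$ for some $v$ as in (14). Hence
$$B_n(x)/e_n(x)\ge e^{n(\gamma_0/2-\varepsilon)-o(n)}.$$
Since $D_n$ grows polynomially, (b) holds when $\varepsilon<\gamma_0/2$. Theorem 5 gives $\mathcal T=\mathcal L$.

### Proof of part (2)

It remains to check (c) for $\mathcal G=\sigma(W)$. The process restarted at time $j$ has Biggins limit $\varphi^jW$. So we may take $j=0$ and start from a population with support $A$, provided our approximations do not depend on that population.

For $t>1$, let $H_t$ be the Hilbert space of functions on the cone of $(0,A)$ satisfying $g_n=Pg_{n+1}$ and
$$\|g\|_t^2=\sum_{x\in A}\sum_nt^{-n}\mathbf E_xg_n(X_n)^2<\infty.$$

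First let $g\in H_t$ with $t<m$. For $x=x_0+y$, with $x_0\in A$ and $y\in nJ$, the bound (13) gives
$$m^{-2n}g_n(x)^2\le\frac{(t/m)^n\|g\|_t^2}{m^np^{*n}(y)}\le\|g\|_t^2\,(t/m)^ne^{-n\gamma(y/n)+o(n)}.$$
Combining this with (14),
$$\big\|m^{-n}\langle g_n,B_n-\hat B_n\rangle\big\|_2\le\|g\|_t\,(t/m)^{n/2}e^{\varepsilon n+o(n)}.$$
For small $\varepsilon$ this tends to zero, so $W^g$ is $\sigma(W)$-measurable. By (1), the map $g\mapsto W^g$ is continuous from $H_m$ to $L^2$. Therefore (c) holds whenever
$$\textstyle\bigcup_{t<m}H_t\ \text{ is dense in }H_m.\tag{15}$$

We claim that (15) holds for all but countably many $m$. For a point $(n,x)$ of the cone, let $\nu_{n,x}(t)$ be the norm of the evaluation $g\mapsto g_n(x)$ on $H_t$. It is finite and nondecreasing in $t$. So all these functions, for all $A$, are continuous outside one countable set, which depends only on $p$.

Let $m$ lie outside this set, and let $H'$ be the closure of $\bigcup_{t<m}H_t$ in $H_m$. Since $\|g\|_m\le\|g\|_t$ for $t<m$, the evaluation at $(n,x)$ has norm on $H'$ at least
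$$\sup_{t<m}\nu_{n,x}(t)=\nu_{n,x}(m).$$
Thus its representing vector in $H_m$ loses no norm when projected onto $H'$, so that vector belongs to $H'$. These vectors span a dense subspace of $H_m$. This proves (15).

For simple random walk on $\mathbb Z$, (15) holds for every $m$. A nonempty $A\in\mathcal A$ has the form $\Gamma^kx_0$. Functions on its cone extend backwards to $x_0$ by $g_n=Pg_{n+1}$, and the two energy norms are equivalent. So it suffices to treat $A=\{0\}$.

Let $\psi_k(n,X_n)$ be the $k$-th elementary symmetric polynomial in the first $n$ steps. These are orthogonal martingales with second moments $\binom nk$, and those with $k\le n$ form a basis for the functions of $X_n$. Hence every $g$ has an expansion $\sum_kc_k\psi_k$, with
$$\|g\|_t^2=\sum_kc_k^2\sum_nt^{-n}\binom nk .$$
Finite sums are dense in $H_m$ and belong to every $H_t$ with $t>1$. This proves (15).

### Proof of part (3)

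Now $s=1$, so the initial population may have random size. Shift the process in time by an independent uniform element of $\{0,\dots,k\}$. A bounded shift affects only the constants and the $o(n)$ terms above, so (a), (b) and (c) still hold for $\sigma(W)$. One time step multiplies $W$ by $\varphi$. The last paragraph of the proof of Theorem 3 now applies, with multiplication by $\varphi$ in place of $M$. ∎

## 7. A nonlinear tail: proof of Proposition 4

We adapt Mossel's idea [Mo] that reconstruction on trees can succeed below the second-eigenvalue threshold.

Work on $\mathbb F_k\times\mathbb Z_q$, where $\mathbb F_k$ is the free group of rank $k$, and call the second coordinate the colour. Each particle has exactly $m$ children. A child takes a simple random walk step in $\mathbb F_k$. Independently, it inherits its parent's colour with probability $\lambda=m^{-1/2}$, and otherwise resamples its colour uniformly. The initial colour is $0$.

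Choose $m$ so that $\mathbb P(\mathrm{Bin}(m,\lambda/2)\ge2)\ge3/4$. Then choose $k$ and $q$ so that $\varepsilon:=m^2/k+m/q\le1/(4m^2)$.

**$\mathcal L$ does not see colours.** Let $g$ have finite energy on the cone of $(j,A)$. After time $j$, the cone is a union of full colour fibres. Let $g^\perp$ be $g$ minus its average over colours, and let $X'$ be the walk projected to $\mathbb F_k$. For $n>j$,
$$g_n^\perp(x,c)=\lambda^t\,\mathbf E_x\,g_{n+t}^\perp(X_t',c).$$
Given $X'$, each colour has probability at least $(1-\lambda)/q$ at each time $t\ge1$. Hence
$$g_n^\perp(x,c)^2\le Cm^{-t}\,\mathbf E_{(x,c)}\,g_{n+t}(X_t)^2\longrightarrow0 .$$
So $g^\perp=0$, and $\mathcal L$ is determined by the projected process.

**$\mathcal T$ does see colours.** Fix a time $n$ and a colour $c$. Call $x\in\mathbb F_k$ with $|x|=n$ *good* if it holds a particle of colour $c$ at time $n$. Call $x$ with $|x|<n$ good if at least two of its outward neighbours are good. Let $E_c$ be the tail event that the identity is good for all large $n$.

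Call every particle $0$-fertile. Call a particle $(t+1)$-fertile if its children move outward to distinct sites, and at least two of them inherit its colour and are $t$-fertile. The condition on the moves fails with probability at most $m^2/k\le1/4$. By induction, a particle is $t$-fertile with probability at least $1/2$, since $(3/4)^2\ge1/2$. These events decrease in $t$, so $\mathbb P(E_0)\ge1/2$.

Now take $c=1$. Let $\beta_t$ be the largest probability that a site $x$ with $|x|=n-t$ is good, given that at time $|x|$ it holds exactly one particle, of a specified colour other than $1$. Only descendants of that particle are relevant. Except with probability at most $\varepsilon$, its children occupy distinct sites of $\mathbb F_k$ and none has colour $1$. Thus
$$\beta_0=0,\qquad\beta_{t+1}\le\varepsilon+m^2\beta_t^2 .$$
By induction $\beta_t\le2\varepsilon$, and so $\mathbb P(E_1)\le2\varepsilon<1/2$.

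Suppose that $\mathcal T=\mathcal L$. The event that every first-generation colour is resampled is independent of the projected process, and hence of $E_0$ and $E_1$. Conditionally on this event the colours are symmetric. This gives $\mathbb P(E_0)=\mathbb P(E_1)$, a contradiction. ∎
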